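\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\me}{\mathbf{e}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

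\begin{document}

\title{Eventual cone invariance characterized and decided}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gl\"uck and H\"olz showed that eventual invariance of a cone under a matrix semigroup $(e^{tA})_{t\ge0}$ has three inequivalent meanings: uniform, individual and weak.

Our first result characterizes the uniform and the individual property for all semialgebraic cones, and more generally for all cones definable in an o-minimal structure, with no assumption on $A$. Each property holds if and only if it survives when the phases of the oscillating modes are chosen independently of time. Moreover, invariance at two incommensurable times implies invariance at all large times.

Second, we prove that both properties are decidable, unconditionally and in every dimension. This holds for all closed semialgebraic sets and, in discrete time, for all semialgebraic sets.

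Third, we show that the weak property is of a different nature. Already on the cone of positive semidefinite matrices it encodes the Ultimate Positivity Problem for linear recurrences and the Diophantine approximation of algebraic numbers.
\end{abstract}

\maketitle

\section{Introduction and main concepts}

Throughout, $X=\bbR^d$, and a \emph{cone} $X_+\subseteq X$ is closed, convex and pointed and has interior points. The semigroups $(e^{tA})_{t\ge0}$ that preserve $X_+$ at all times are described by cross-positivity of $A$ \cite{SV}. Those that eventually map $X_+\setminus\{0\}$ into the interior of $X_+$ are described by a Perron--Frobenius condition on the leading eigenvalue \cite{NT,KT}, \cite[Theorem~5.1]{GH}. If one merely asks that orbits end up in $X_+$, they may approach its boundary, and then every eigenvalue can matter. In this case Perron--Frobenius theory gives necessary conditions \cite[Theorem~4.1]{GH}, but we know of no earlier characterization for a general class of non-polyhedral cones. The purpose of this article is to give one.

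\subsection*{Three notions of eventual nonnegativity}

We write $X'_+$ for the dual cone, $\calL(X)$ for the linear maps on $X$, and $\calL(X)_+$ for those that map $X_+$ into itself. The phrase ``for large $t$'' means ``for all $t$ beyond a threshold'', and the threshold may depend on everything fixed before.

\begin{definition}[Gl\"uck and H\"olz \cite{GH}]
We call $(e^{tA})_{t\ge0}$
\begin{enumerate}[\upshape (a)]
\item \emph{uniformly eventually nonnegative} if $e^{tA}\in\calL(X)_+$ for large $t$;
\item \emph{individually eventually nonnegative} if every $x\in X_+$ satisfies $e^{tA}x\in X_+$ for large $t$;
\item \emph{weakly eventually nonnegative} if all $x\in X_+$ and $x'\in X'_+$ satisfy $\langle x',e^{tA}x\rangle\ge0$ for large $t$.
\end{enumerate}
The same terms apply to the powers $(M^n)_{n\in\bbN}$ of $M\in\calL(X)$.
\end{definition}

The three notions agree on polyhedral cones and differ in general \cite{GH}.

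\subsection*{Time vs.\ phase}

Let $P_\lambda$ denote the spectral projections of the complexification of $A$. We split $A$ into the commuting real operators
\begin{equation}\label{eq:RE}
E:=\sum_{\lambda\in\sigma(A)} i(\im\lambda)P_\lambda,\qquad R:=A-E .
\end{equation}
The operator $R$ has real spectrum, and the group $(e^{tE})_{t\in\bbR}$ is bounded.

\begin{definition}
The \emph{phase torus} $\bbT$ of $A$ is the closure of $\{e^{tE}:t\in\bbR\}$. A time $\tau>0$ is \emph{non-resonant} if $2\pi/\tau$ is not a rational linear combination of the imaginary parts of the eigenvalues of $A$.
\end{definition}

All but countably many times are non-resonant. Since $e^{tA}=e^{tR}e^{tE}$, the orbit of $x$ is eventually in $X_+$ if
\begin{equation}\label{eq:star}
e^{sR}\,\bbT\,x\subseteq X_+\qquad\text{for large }s .
\end{equation}
For a single orbit this condition is not necessary. For instance, the function $2-\cos t-\cos(\sqrt2\,t)-e^{-t}$ is positive for large $t$, but it becomes negative if both phases are set to $0$. Its positivity comes from the poor approximability of $\sqrt2$ by rationals. Effects of this kind are the main obstacle to deciding the long-term behaviour of linear systems \cite{OW,COW}. Our central observation is that they disappear once \emph{every} orbit starting in a geometrically tame set has to end up in that set.

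\subsection*{Main results}

Let $X_+$ be semialgebraic, or more generally definable in the sense of Section~\ref{sec:definable}. This covers the ice cream cone, the positive semidefinite, copositive and separable matrices, and the exponential cone.

\begin{enumerate}[\upshape (1)]
\item Individual eventual nonnegativity is equivalent to \eqref{eq:star} for all $x\in X_+$ (Theorem~\ref{thm:ind}). Uniform eventual nonnegativity is equivalent to the uniform version of \eqref{eq:star}, and also to nonnegativity at one non-resonant time (Theorem~\ref{thm:unif}).
\item For semialgebraic cones these criteria are finite. They involve the eigenvalues only through finitely many integer linear equations and inequalities (Theorem~\ref{thm:finite} and Proposition~\ref{prop:sign}). Both properties are decidable in every dimension, in continuous and in discrete time (Theorem~\ref{thm:decide}).
\item The weak property encodes eventual nonnegativity of an arbitrary exponential polynomial or linear recurrence, already on the positive semidefinite cone (Theorem~\ref{thm:weak}). For cones that are not definable, the criteria in (1) fail (Examples~\ref{exa:one} and~\ref{exa:torus}).
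\end{enumerate}

\subsection*{Further related literature}

For the standard cone, D'Costa, Ouaknine and Worrell \cite{DOW} characterized and decided eventual nonnegativity of matrix powers by means of Berstel's theorem, and D'Costa \cite{DC} gave a polynomial time algorithm. We make no complexity claims for general cones.

The closest precursor of our method is due to Almagor, Chistikov, Ouaknine and Worrell \cite{ACOW} and, in continuous time, to Almagor, Kelmendi, Ouaknine and Worrell \cite{AKOW}. They proved that a definable \emph{invariant} set which contains the orbit of $x$ contains $e^{sR}\bbT x$ for large $s$. Karimov \cite{Kar} developed this separation of time and phase into a general method. Lemmas~\ref{lem:interior} and~\ref{lem:elim} are versions of their arguments, and condition (iv) in Theorem~\ref{thm:unif} could also be obtained from their results. The main new step is Theorem~\ref{thm:key}, where the set is not invariant and no common entrance time exists.

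Akshay, Bazille, Genest and Vahanwala \cite{ABGV} showed that ultimate positivity of a recurrence is decidable for an open ball of initial values, but Diophantine-hard for a closed ball. We also use an open family of initial values. In our setting it is not given in advance and has to be found inside a torus orbit.

\subsection*{Organization of the article}

Section~\ref{sec:definable} contains the key theorem on definable sets. Section~\ref{sec:char} derives the characterizations, and Section~\ref{sec:decide} turns them into algorithms. Section~\ref{sec:counter} treats the weak property and non-definable cones. The appendix removes the closedness assumption in discrete time.

\section{Eventual invariance of definable sets}\label{sec:definable}

\subsection*{Notation and terminology}

Fix an o-minimal expansion of the real field in which the exponential function is definable; such expansions exist by \cite{Wilkie}. \emph{Definable} means definable in this structure, with parameters. Semialgebraic sets are definable, and definability is preserved by Boolean operations, closures and quantification over real variables. We use two further facts.
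\begin{enumerate}[\upshape (D1)]
\item A definable subset of $\bbR$ that is unbounded above contains a half-line $[s_0,\infty)$.
\item If a definable subset $W$ of a compact definable manifold $C$ is dense in some non-empty open subset of $C$, then $W$ contains a non-empty open subset of $C$.
\end{enumerate}
The first is immediate from o-minimality. The second holds since the closure of $\overline W\setminus W$ has smaller dimension than $W$ \cite[Chapter~4, Theorem~1.8]{vdD}.

Let $g\in\calL(X)$ be diagonalizable over $\bbC$ with unimodular eigenvalues, say $g=\sum_{j=1}^k z_jP_j$. By Kronecker's theorem, the closure of $\{g^n:n\in\bbN\}$ is
\begin{equation}\label{eq:kronecker}
G=\Big\{\sum_j w_jP_j:\ |w_j|=1\text{ for all }j,\ \ \prod_j w_j^{m_j}=1\text{ for all }m\in\Lambda\Big\},
\end{equation}
where $\Lambda=\{m\in\bbZ^k:\prod_j z_j^{m_j}=1\}$. So $G$ is a semialgebraic compact abelian Lie group. The torus $\bbT$ is given by the same formula with the projections $P_\lambda$ and the lattice $\Lambda=\{m:\sum_\lambda m_\lambda\im\lambda=0\}$. Comparing the two lattices shows that the powers of $e^{\tau E}$ are dense in $\bbT$ if $\tau$ is non-resonant.

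A non-empty closed subsemigroup of a compact group is a subgroup. Hence each non-empty open subset of $G$ contains $g^n$ for infinitely many $n$.

\begin{definition}
A \emph{splitting} of $M\in\calL(X)$ is a triple $(R,g,Q)$ of commuting operators such that $R$ has real spectrum, $g$ is as above, $Q$ is a projection, and $M^n=e^{nR}g^nQ$ for large $n$. We always write $G$ for the group \eqref{eq:kronecker}.
\end{definition}

In the notation \eqref{eq:RE}, the triple $(\tau R,e^{\tau E},\id)$ is a splitting of $e^{\tau A}$. An arbitrary $M$, with spectral projections $P_\lambda$, has the splitting
\begin{equation}\label{eq:split}
R=\sum_{\lambda\ne0}\Big(\log|\lambda|+\log\frac M\lambda\Big)P_\lambda,\qquad
g=P_0+\sum_{\lambda\ne0}\frac{\lambda}{|\lambda|}P_\lambda,\qquad Q=\id-P_0 .
\end{equation}
Here $P_0=0$ if $M$ is invertible, and $\log(M/\lambda)$ is the finite logarithmic series of the unipotent operator $M/\lambda$ on the range of $P_\lambda$. Since $R$ has real spectrum, the map $s\mapsto e^{sR}$ is definable.

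\subsection*{Separating time and phase}

\begin{lemma}\label{lem:interior}
Let $C$ be a non-empty compact definable manifold and let $Z\subseteq\bbR\times C$ be definable. Suppose that $Z$ meets $[k,\infty)\times V$ for every $k\in\bbN$ and every non-empty open $V\subseteq C$. Then $Z$ contains one of these sets.
\end{lemma}

\begin{proof}
Consider the definable sets
\begin{align*}
W_k^+&:=\{u\in C:(s,u)\in Z\text{ for all }s\ge k\},\\
W_k^-&:=\{u\in C:(s,u)\notin Z\text{ for all }s\ge k\}.
\end{align*}
By (D1) they cover $C$. By Baire's theorem one of them is somewhere dense, so by (D2) it contains a non-empty open set. The hypothesis rules out the sets $W_k^-$.
\end{proof}

\begin{theorem}\label{thm:key}
Let $(R,g,Q)$ be a splitting of $M\in\calL(X)$ and let $K\subseteq X$ be definable. Suppose that every $y\in K$ satisfies $M^ny\in K$ for large $n$. Then, for each $x\in K$, the set
\[
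Z_s:=\{u\in G:\ e^{sR}uQx\in K\}
\]
is dense in $G$ for large $s$. If $K$ is closed, then $e^{sR}GQx\subseteq K$ for large $s$.
\end{theorem}

\begin{proof}
\emph{Step 1: An open family of initial values.}
We have $g^n\in Z_n$ for large $n$. So Lemma~\ref{lem:interior} applies to $\{(s,u):u\in Z_s\}$. It gives $k\in\bbN$ and a non-empty open set $V\subseteq G$ with $V\subseteq Z_k$.

\emph{Step 2: A common entrance time.}
For $v\in V$ the vector $y:=e^{kR}vQx$ lies in $K$, so the hypothesis applies to it. For large $n$ we have $M^ny=e^{(k+n)R}g^nvQx$, and hence $g^nv\in Z_{k+n}$. Thus $V$ is the union of the relatively closed sets
\[
V_l:=\{v\in V:\ g^nv\in\overline{Z_{k+n}}\text{ for all }n\ge l\},\qquad l\in\bbN .
\]
By Baire's theorem there are $l\in\bbN$ and a non-empty open set $U\subseteq G$ such that
\begin{equation}\label{eq:U}
g^nU\subseteq\overline{Z_{k+n}}\qquad\text{for all }n\ge l .
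\end{equation}

\emph{Step 3: All phases and all times.}
Let $u_0\in G$ and pick $v_0\in U$. The continuous map $(h,u)\mapsto h^{-1}u$ sends $(u_0v_0^{-1},u_0)$ to $v_0$. So there are a neighbourhood $O$ of $u_0v_0^{-1}$ and an open ball $B\subseteq G$ around $u_0$ such that $B\subseteq hU$ for all $h\in O$. Infinitely many powers of $g$ lie in $O$. By \eqref{eq:U}, the definable set $\{s\in\bbR:B\subseteq\overline{Z_s}\}$ is therefore unbounded above, and by (D1) it contains a half-line. Finitely many such balls cover $G$, so $\overline{Z_s}=G$ for large $s$.

Finally, if $K$ is closed, then so is $Z_s$.
\end{proof}

Uniform statements concern the set $S=\{T\in\calL(X):TK\subseteq K\}$. It is a \emph{subsemigroup} of $\calL(X)$, meaning that it is stable under composition. It is closed, definable or semialgebraic whenever $K$ is. For $K=X_+$ we get $S=\calL(X)_+$.

\begin{corollary}[Matrix powers]\label{cor:powers}
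Let $(R,g,Q)$ be a splitting of $M\in\calL(X)$.
\begin{enumerate}[\upshape (a)]
\item Let $K\subseteq X$ be closed and definable. Every $x\in K$ satisfies $M^nx\in K$ for large $n$ if and only if every $x\in K$ satisfies $e^{sR}GQx\subseteq K$ for large $s$.
\item Let $S\subseteq\calL(X)$ be a closed definable subsemigroup. Then $M^n\in S$ for large $n$ if and only if $e^{sR}GQ\subseteq S$ for large $s$.
\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency is clear in both cases, and necessity in (a) is Theorem~\ref{thm:key}.

In (b), suppose that $M^n\in S$ for large $n$. The left multiplications by $R$, $g$ and $Q$ on $\calL(X)$ form a splitting of the left multiplication by $M$. Moreover, each $T\in S$ satisfies $M^nT\in S$ for large $n$. Apply Theorem~\ref{thm:key} to $K=S$ and to a point $x=M^k=e^{kR}g^kQ\in S$. This gives $e^{(s+k)R}GQ\subseteq S$ for large $s$.
\end{proof}

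\section{Characterization of eventual nonnegativity}\label{sec:char}

In this section $A=R+E$ is decomposed as in \eqref{eq:RE}. For $K=X_+$, assertion (i) of the next theorem is individual eventual nonnegativity.

\begin{theorem}\label{thm:ind}
Let $K\subseteq X$ be closed and definable, let $A\in\calL(X)$, and let $\tau$ be non-resonant. The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item Every $x\in K$ satisfies $e^{tA}x\in K$ for large $t$.
\item Every $x\in K$ satisfies $e^{n\tau A}x\in K$ for large $n\in\bbN$.
\item Every $x\in K$ satisfies $e^{sR}\bbT x\subseteq K$ for large $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
``(iii) $\Rightarrow$ (i) $\Rightarrow$ (ii)'' These are clear, since $e^{tE}\in\bbT$.

``(ii) $\Rightarrow$ (iii)'' Apply Corollary~\ref{cor:powers}(a) to the splitting $(\tau R,e^{\tau E},\id)$ of $e^{\tau A}$. As $\tau$ is non-resonant, $G=\bbT$.
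\end{proof}

For $S=\calL(X)_+$, assertion (i) of the next theorem is uniform eventual nonnegativity.

\begin{theorem}\label{thm:unif}
Let $S\subseteq\calL(X)$ be a closed definable subsemigroup, let $A\in\calL(X)$, and set $\Sigma:=\{t>0:e^{tA}\in S\}$. The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\Sigma$ contains all large times.
\item $\Sigma$ contains a non-resonant time.
\item There is no $\tau>0$ with $\Sigma\subseteq\tau\bbZ$.
\item $e^{sR}\bbT\subseteq S$ for large $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
``(iv) $\Rightarrow$ (i)'', ``(i) $\Rightarrow$ (ii)'' and ``(i) $\Rightarrow$ (iii)'' are clear.

``(ii) $\Rightarrow$ (iv)'' Let $\tau\in\Sigma$ be non-resonant. All powers of $e^{\tau A}$ lie in $S$, so Corollary~\ref{cor:powers}(b) applies with $G=\bbT$.

``(iii) $\Rightarrow$ (ii)'' The set $\Sigma$ is stable under addition and generates a dense subgroup of $\bbR$. For $k\in\bbN$, the closure of $\{e^{tE}:t\in\Sigma,\ t\ge k\}$ is a closed subsemigroup of $\bbT$, hence a group. For each $t\in\Sigma$ this group contains $e^{ntE}$ and $e^{(n+1)tE}$ for large $n$, and thus $e^{tE}$. So it equals $\bbT$.

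Therefore Lemma~\ref{lem:interior} applies to $\{(s,u)\in\bbR\times\bbT:e^{sR}u\in S\}$, and this set contains some $[k,\infty)\times V$ with $V$ open and non-empty. The times $t>k$ with $e^{tE}\in V$ form a non-empty open subset of $\Sigma$, which contains a non-resonant time.
\end{proof}

In particular, on a definable cone, nonnegativity at two times with irrational ratio implies uniform eventual nonnegativity. A single positive time suffices if $A$ has real spectrum. Since $\pi$ is transcendental, it also suffices if this time and the entries of $A$ are algebraic.

The theorems also show that the frequencies matter only through their rational relations.

\begin{corollary}\label{cor:freq}
Let $X_+$ be definable and let $\varphi:\bbR\to\bbR$ be $\bbQ$-linear. If $A$ generates an individually (uniformly) eventually nonnegative semigroup, then so does $R+\sum_\lambda i\varphi(\im\lambda)P_\lambda$. In particular, so does $R$.
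\end{corollary}

\begin{proof}
By \eqref{eq:kronecker}, $\sum_\lambda e^{it\varphi(\im\lambda)}P_\lambda\in\bbT$ for all $t$. Now use Theorems~\ref{thm:ind}(iii) and~\ref{thm:unif}(iv).
\end{proof}

\begin{example}
In \cite[Example~3.1]{GH} the cone in $\bbR^4$ is given by $x_1\ge0$ and $x_2^2+x_3^2+x_4^2\le2x_1x_2$. There $e^{sR}$ replaces $x_1$ by $x_1+sx_2$, and $\bbT$ moves $(x_3,x_4)$ around the ellipses on which $x_3^2+4x_4^2$ is constant. For $x\in X_+$ and $s\ge0$, the inclusion in \eqref{eq:star} thus reads
\[
x_2^2+x_3^2+4x_4^2\le 2x_1x_2+2sx_2^2 .
\]
This always holds if $x_2=0$, and otherwise it holds for $s\ge3x_4^2/(2x_2^2)$. On the boundary of the cone this threshold is sharp and unbounded. So the criteria recover that this semigroup is individually but not uniformly eventually nonnegative.
\end{example}

\section{Spectral criteria and decidability}\label{sec:decide}

\subsection*{Eliminating the time}

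The following lemma is an argument from \cite{AKOW,Kar}. We include the proof because we need its dependence on the data.

\begin{lemma}\label{lem:elim}
Let $Y\subseteq\bbR^p\times\bbR\times\bbR^k$ be semialgebraic. For $\rho\in\bbR^k$ set $\gamma(s):=(s,e^{\rho_1s},\dots,e^{\rho_ks})$ and
\[
D:=\{x\in\bbR^p:(x,\gamma(s))\in Y\text{ for large }s\}.
\]
\begin{enumerate}[\upshape (a)]
\item $D$ is semialgebraic. A formula for it can be computed from a formula for $Y$ and the signs of finitely many integer linear forms in $\rho$, which depend only on the formula for $Y$.
\item There is a semialgebraic function $\theta:D\to[0,\infty)$ such that $(x,\gamma(s))\in Y$ for all $x\in D$ and $s\ge\theta(x)$.
\item $D$ does not change if $\rho$, or the first entry of $\gamma$, is multiplied by a positive constant.
\end{enumerate}
\end{lemma}

\begin{proof}
By quantifier elimination, membership in $Y$ is determined by the signs of finitely many polynomials. For each such polynomial $q$ write
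\[
q(x,\gamma(s))=\sum_{j=1}^r c_j(x)\,s^{l_j}e^{\mu_js},
\]
where the $c_j$ are polynomials and the pairs $(\mu_j,l_j)$ strictly decrease in the lexicographic order. Each $\mu_j$ is an integer linear form in $\rho$. So collecting and ordering the terms only requires the signs of finitely many such forms.

Choose $s_1\ge1$ such that $s^{l_j}e^{\mu_js}\le s^{l_i-1}e^{\mu_is}$ for all $j>i$ and $s\ge s_1$. If all $c_j(x)$ vanish, then $q(x,\gamma(s))=0$ for all $s$. Otherwise let $c_i(x)$ be the first non-zero coefficient. Then
\[
\sgn q(x,\gamma(s))=\sgn c_i(x)\qquad\text{for }s\ge s_1+\frac{1}{|c_i(x)|}\sum_j|c_j(x)| .
\]
This gives (a) and (b). The scalings in (c) preserve the order of the terms and the signs of the $c_j$.
\end{proof}

Let $\rho_1,\dots,\rho_k$ be the distinct real parts of the eigenvalues of $A$, and let $\Pi_j$ be the sum of the $P_\lambda$ with $\re\lambda=\rho_j$. Then $A=H+N+E$, where $H=\sum_j\rho_j\Pi_j$ and $N$ is nilpotent, and
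\begin{equation}\label{eq:esR}
e^{sR}=\sum_j e^{\rho_js}\,\Pi_j\,e^{sN}.
\end{equation}

\begin{theorem}\label{thm:finite}
Let $K\subseteq X$ be closed and semialgebraic. Let $D$ be the set that Lemma~\ref{lem:elim} associates with $\rho$ and the semialgebraic set
\[
Y:=\Big\{(x,s,y):\ \sum_j y_j\Pi_je^{sN}ux\in K\text{ for all }u\in\bbT\Big\}.
\]
Every $x\in K$ satisfies $e^{tA}x\in K$ for large $t$ if and only if $K\subseteq D$. In this case:
\begin{enumerate}[\upshape (a)]
\item there is a semialgebraic function $\theta$ on $K$ such that $e^{tA}x\in K$ for all $x\in K$ and $t\ge\theta(x)$;
\item the generator $aH+bN+cE$ has the same property as $A$, for all $a,b>0$ and $c\in\bbR$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:esR}, the inclusion $K\subseteq D$ is Theorem~\ref{thm:ind}(iii). Assertions (a) and (b) follow from Lemma~\ref{lem:elim}(b) and (c), since $e^{ctE}\in\bbT$.
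\end{proof}

Part (a) limits how badly uniformity can fail: the entrance time is always bounded by a semialgebraic function of the initial value.

\subsection*{A sign test for the uniform property}

For the uniform property there is an elementary test that avoids the torus. Let $f(t)=\sum_{\lambda,l}c_{\lambda,l}t^le^{\lambda t}$ be a non-zero real exponential polynomial. Let $(\mu,l)$ be the lexicographically largest pair $(\re\lambda,l)$ with $c_{\lambda,l}\neq0$. The numbers
\begin{equation}\label{eq:moments}
\sum_{\re\lambda=\mu}c_{\lambda,l}(\lambda-\mu)^j,\qquad j=0,1,2,\dots,
\end{equation}
are real and not all zero. Let $\varepsilon(f)$ be the sign of the first non-zero one, and put $\varepsilon(0):=0$.

\begin{proposition}\label{prop:sign}
Let $X_+$ be semialgebraic. Choose polynomials $p_1,\dots,p_m$ and a set $\Phi\subseteq\{-1,0,1\}^m$ such that $T\in\calL(X)_+$ if and only if $(\sgn p_i(T))_i\in\Phi$. Put $f_i(t):=p_i(e^{tA})$. Then $(e^{tA})_{t\ge0}$ is uniformly eventually nonnegative if and only if $(\varepsilon(f_i))_i\in\Phi$.
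\end{proposition}

\begin{proof}
Each non-zero $f_i$ has the form $t^{l_i}e^{\mu_it}(c_i(t)+o(1))$ as $t\to\infty$. Here $c_i$ is a real trigonometric sum whose derivatives at $0$ are the numbers \eqref{eq:moments}. Fix $t_*>0$ so small that $\sgn c_i(t_*)=\varepsilon(f_i)$ for all these $i$. By almost periodicity there are $t_n\to\infty$ such that $c_i(t_n)\to c_i(t_*)$ for all these $i$.

For large $n$, the sign vector of $(f_i(t))_i$ is thus $(\varepsilon(f_i))_i$ on an interval around $t_n$. If this vector is not in $\Phi$, then $e^{t_nA}\notin\calL(X)_+$ for large $n$. If it is in $\Phi$, then the nonnegative times contain an interval. As they are stable under addition, they contain a half-line.
\end{proof}

\subsection*{Algorithms}

As inputs we allow matrices with real algebraic entries and semialgebraic sets given by formulas with real algebraic coefficients. We use Tarski's effective quantifier elimination \cite{BPR}. We also use that a basis of the lattice of multiplicative relations among given non-zero algebraic numbers is computable, which follows from Masser's bound \cite{Masser}.

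\begin{theorem}\label{thm:decide}
Given a matrix $A$ or $M$, a closed semialgebraic set $K\subseteq X$ and a closed semialgebraic subsemigroup $S\subseteq\calL(X)$, each of the following is decidable.
\begin{enumerate}[\upshape (a)]
\item Does every $x\in K$ satisfy $e^{tA}x\in K$ for large $t$?
\item Is $e^{tA}\in S$ for large $t$?
\item Does every $x\in K$ satisfy $M^nx\in K$ for large $n$?
\item Is $M^n\in S$ for large $n$?
\end{enumerate}
In particular, individual and uniform eventual nonnegativity are decidable for semialgebraic cones, in continuous and in discrete time.
\end{theorem}

\begin{proof}
(a) The eigenvalues of $A$ and the entries of $P_\lambda$, $\Pi_j$ and $N$ are computable algebraic numbers. The lattice that defines $\bbT$ is found by linear algebra over $\bbQ$ in a number field. So we can write down a formula for the set $Y$ in Theorem~\ref{thm:finite}. The signs of integer linear forms in the algebraic numbers $\rho_j$ are computable. Hence Lemma~\ref{lem:elim}(a) produces a formula for $D$, and Tarski's algorithm decides whether $K\subseteq D$.

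(b) By Theorem~\ref{thm:unif}(iv) it suffices to apply Lemma~\ref{lem:elim} with $p=0$ to the set of all $(s,y)$ with $\sum_jy_j\Pi_je^{sN}\bbT\subseteq S$.

(c), (d) Use Corollary~\ref{cor:powers} and the splitting \eqref{eq:split}. Let $r_1,\dots,r_k$ be the distinct moduli of the non-zero eigenvalues of $M$. Then $e^{sR}Q$ has the form \eqref{eq:esR} with
\[
\rho_j=\log r_j,\qquad \Pi_j=\sum_{|\lambda|=r_j}P_\lambda,\qquad N=\sum_{\lambda\neq0}\log(M/\lambda)P_\lambda .
\]
The entries of $\Pi_j$ and $N$ are again algebraic, and Masser's bound gives a formula for $G$. The sign of $\sum_jm_j\rho_j$ is found by comparing the algebraic number $\prod_jr_j^{m_j}$ with $1$. Now argue as in (a) and (b), with $G$ in place of $\bbT$.
\end{proof}

\begin{corollary}\label{cor:index}
Given $M$ and a closed semialgebraic subsemigroup $S\subseteq\calL(X)$, the number $\inf\{n\ge1:M^n\in S\}\in\bbN\cup\{\infty\}$ is computable.
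\end{corollary}

\begin{proof}
Let $G^\circ$ be the identity component of $G$ and let $q$ be its index. This is the order of the torsion subgroup of $\bbZ^k/\Lambda$ in \eqref{eq:kronecker}, so it is computable. For every $n\ge1$, the closed subgroup generated by $g^{qn}$ has finite index in $G^\circ$ and hence equals $G^\circ$.

If $M^n\in S$, then Corollary~\ref{cor:powers}(b), applied to $M^{qn}$, gives $e^{sR}G^\circ Q\subseteq S$ for large $s$. So $M^{ql}\in S$ for large $l$. Thus the infimum is finite if and only if the powers of $M^q$ are eventually in $S$, which is decidable. If it is finite, a search finds it.
\end{proof}

For example, the entanglement breaking maps on a matrix algebra form a closed semigroup, which is semialgebraic by Carath\'eodory's theorem. So the entanglement breaking index \cite{LG} of every quantum channel with algebraic entries is computable, including whether it is finite. Structural criteria for finiteness are known for special classes of channels \cite{HRS,BDS,Park}.

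\section{The weak property and counterexamples}\label{sec:counter}

\subsection*{Weak eventual nonnegativity}

Step~2 of the proof of Theorem~\ref{thm:key} needs orbits that actually enter the set. The weak property does not provide them, and it can be as complicated as a single scalar orbit.

\begin{theorem}\label{thm:weak}
Let $m\ge2$, let $X$ be the space of real symmetric matrices of size $m+1$, and let $X_+$ be the positive semidefinite cone. For every $B\in\bbR^{m\times m}$ of spectral radius less than $1$ there is $A\in\calL(X)$, whose entries are fixed affine functions of those of $B$ with rational coefficients, such that:
\begin{enumerate}[\upshape (a)]
\item $(e^{tA})_{t\ge0}$ is weakly eventually nonnegative if and only if $(e^{tB})_{11}\ge0$ for large $t$;
\item $(A^n)_{n\in\bbN}$ is weakly eventually nonnegative if and only if $(B^n)_{11}\ge0$ for large $n$.
\end{enumerate}
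\end{theorem}

\begin{proof}
Index rows and columns by $0,\dots,m$, and denote the matrix units by $\me_{ij}$ and the identity matrix by $I$. The trace pairing identifies $X'_+$ with $X_+$. Define
\[
\psi(x):=\frac{x_{22}+\dots+x_{mm}}{m-1},\qquad
Jz:=z_1(\me_{11}-\me_{00})+\sum_{j=2}^mz_j(\me_{0j}+\me_{j0})
\]
for $x\in X$ and $z\in\bbR^m$. Let $W$ consist of all $x\in X$ with $\psi(x)=\trace x=0$ and $x_{11}=x_{02}=\dots=x_{0m}=0$. Then
\[
X=\bbR I\oplus\bbR\me_{00}\oplus J\bbR^m\oplus W,
\]
and the coefficient of $I$ in this decomposition is $\psi$. Define $A$ by
\[
AI=2I,\qquad A\me_{00}=\me_{00},\qquad AJ=JB,\qquad A|_W=0 .
\]

(a) Let $x,x'\in X_+$ be non-zero. If $\psi(x)>0$, then $e^{-2t}e^{tA}x\to\psi(x)I$, so $\langle x',e^{tA}x\rangle>0$ for large $t$.

If $\psi(x)=0$, then the rows $2,\dots,m$ of $x$ vanish. Thus $x=a\me_{00}+b\me_{11}+w$, where $a,b\ge0$, $a+b>0$, and $w\in W$ is a multiple of $\me_{01}+\me_{10}$. With $e_1$ the first unit vector of $\bbR^m$, we get
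\[
e^{tA}x=(a+b)e^t\,\me_{00}+b\,Je^{tB}e_1+w .
\]
If $x'_{00}>0$, the first summand dominates and the pairing with $x'$ is positive for large $t$. If $x'_{00}=0$, then row $0$ of $x'$ vanishes and
\[
\langle x',e^{tA}x\rangle=b\,x'_{11}\,(e^{tB})_{11}.
\]
This proves sufficiency, and the choice $x=x'=\me_{11}$ proves necessity.

(b) The same case distinction applies. In the first case $2^{-n}A^nx\to\psi(x)I$. In the second case $A^nx=(a+b)\me_{00}+bJB^ne_1$ for $n\ge1$.
\end{proof}

Every real linear recurrence sequence or exponential polynomial with initial value $1$ can be written as $w^{\top}B^nv$ or $w^{\top}e^{tB}v$ with $w^{\top}v=1$. In a basis that consists of $v$ and a basis of $\ker w^{\top}$, it is the $(1,1)$-entry. Dividing $B$ by a large integer makes the spectral radius small and does not affect eventual nonnegativity. Finally, any recurrence sequence can be prefixed with $1$ at the cost of one order.

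So the Ultimate Positivity Problem, which asks whether a rational linear recurrence sequence is eventually nonnegative, reduces to weak eventual nonnegativity of rational operators. By \cite{OW}, an algorithm for recurrences of order $6$, and hence one for the positive semidefinite $8\times8$ matrices, would already compute Lagrange constants of a large class of transcendental numbers.

For continuous time we use a computation of the kind introduced in \cite{COW}. For irrational $\alpha\in\bbR$ put
\[
L(\alpha):=\liminf_{n\to\infty}n\dist(n\alpha,\bbZ),\qquad h_\alpha(t):=2-\cos t-\cos\alpha t .
\]

\begin{lemma}\label{lem:lagrange}
We have $\ell_\alpha:=\liminf_{t\to\infty}t^2h_\alpha(t)=8\pi^4L(\alpha)^2/(1+\alpha^2)$.
\end{lemma}

\begin{proof}
Write $t=2\pi n+a$ and $\alpha t=2\pi k+b$ with $n,k\in\bbZ$ and $|a|,|b|\le\pi$. Put $\delta:=\alpha n-k$. Then $b-\alpha a=2\pi\delta$, so $(1+\alpha^2)(a^2+b^2)\ge4\pi^2\delta^2$ by the Cauchy--Schwarz inequality. Along any sequence $t\to\infty$ on which $t^2h_\alpha(t)$ is bounded we have $a,b\to0$, and hence $t^2h_\alpha(t)=(1+o(1))\,2\pi^2n^2(a^2+b^2)$. This proves ``$\ge$''.

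For ``$\le$'', choose $n\to\infty$ and $k$ with $n|\delta|\to L(\alpha)$, which is finite by Dirichlet's theorem. Take $a=-2\pi\delta\alpha/(1+\alpha^2)$. Then $a,b\to0$, and equality holds in the Cauchy--Schwarz inequality.
\end{proof}

\begin{example}[The weak property depends on Diophantine approximation]
Let $\alpha$ be real, algebraic and irrational, and let $c>0$ be rational. Apply Theorem~\ref{thm:weak} to
\[
f(t)=1-t+c\,t^3h_\alpha(t),
\]
with time rescaled as above. We obtain a generator $A_{\alpha,c}$ with algebraic entries on the symmetric $21\times21$ matrices. Its semigroup is weakly eventually nonnegative if $c\,\ell_\alpha>1$, and it is not if $c\,\ell_\alpha<1$.

An algorithm for the weak property would therefore compute $L(\alpha)$ to any precision. Moreover, some $A_{\alpha,c}$ has the weak property if and only if $\alpha$ has bounded partial quotients. For $\alpha=\sqrt[3]{2}$ this is, to our knowledge, still an open question.

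For $\alpha=\sqrt2$ we have $L(\alpha)>0$, so the weak property holds for large $c$. But passing from $A_{\alpha,c}$ to its part $R$ replaces both cosines by $1$ and turns $f$ into $1-t$. Hence Corollary~\ref{cor:freq} is false for the weak property.
\end{example}

We do not know whether the weak property is decidable for semialgebraic cones.

\subsection*{Cones that are not definable}

\begin{example}[One non-resonant time is not enough]\label{exa:one}
There are a cone in $\bbR^3$ and a matrix $A$ with real spectrum such that $e^A$ is nonnegative, but $(e^{tA})_{t\ge0}$ is not individually eventually nonnegative.

Let $A=\operatorname{diag}(0,-1,-2)$, and let $X_+$ be the closed convex cone generated by the vectors $(1,e^{-n},e^{-2n})$ for $n=0,1,2,\dots$. It is invariant under $e^A$. The coefficients of the polynomial $(z-e^{-n})(z-e^{-n-1})$ define a functional in $X'_+$. This functional is negative at $e^{tA}(1,1,1)$ for $n<t<n+1$.
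\end{example}

\begin{example}[The phases cannot be separated from time]\label{exa:torus}
There is a nonnegative semigroup on a cone in $\bbR^6$ that violates \eqref{eq:star}.

On $X=\bbR\times\bbC\times\bbC\times\bbR$ let $e^{tA}=\operatorname{diag}(1,e^{it},e^{i\sqrt2t},e^{-t})$, and put $x(t):=e^{tA}(1,1,1,1)$. By Lemma~\ref{lem:lagrange} there is $t_0\ge0$ such that $h_{\sqrt2}(t)\ge e^{-t}$ for $t\ge t_0$. Let $X_+$ be the closed convex cone generated by $\{x(t):t\ge t_0\}$. It is invariant under the semigroup. It is pointed because the first coordinate dominates the others, and it has interior points because the six real coordinates of $x(t)$ are linearly independent functions.

The functional $y\mapsto2y_1-\re y_2-\re y_3-y_4$ lies in $X'_+$. It is negative at $e^{sR}e^{-t_0E}x(t_0)=(1,1,1,e^{-s-t_0})$ for every $s$.
\end{example}

\appendix

\section{Sets that are not closed}

In discrete time closedness can be dropped. We use the Skolem--Mahler--Lech theorem \cite{Lech}: the zeros of a real linear recurrence sequence form the union of a finite set and finitely many infinite arithmetic progressions.

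\begin{theorem}
Let $K\subseteq X$ be any semialgebraic set and let $(R,g,Q)$ be a splitting of $M\in\calL(X)$. The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item Every $x\in K$ satisfies $M^nx\in K$ for large $n$.
\item For every $x\in K$, the set $Z_s=\{u\in G:e^{sR}uQx\in K\}$ is dense in $G$ for large $s$.
\end{enumerate}
Questions {\upshape(c)} and {\upshape(d)} of Theorem~\ref{thm:decide} remain decidable if $K$ and $S$ are not closed.
\end{theorem}

\begin{proof}
``(i) $\Rightarrow$ (ii)'' This is Theorem~\ref{thm:key}.

``(ii) $\Rightarrow$ (i)'' Fix $x$. Let the signs of the polynomials $p_1,\dots,p_m$ determine membership in $K$, and put $F_i(s,u):=p_i(e^{sR}uQx)$. These functions are definable and real analytic on $\bbR\times G$.

Let $C$ be a connected component of $G$, and suppose that $F_i(n,g^n)=0$ for infinitely many $n$ with $g^n\in C$. The exponents $n$ with $g^n\in C$ form a residue class, and $(F_i(n,g^n))_n$ is a linear recurrence sequence. So this sequence vanishes on an infinite progression $a+b\bbN$ inside that class. As in the proof of Corollary~\ref{cor:index}, $g^b$ generates a dense subgroup of $G^\circ$. Hence every tail of $(g^{a+bn})_n$ is dense in $C$. By Lemma~\ref{lem:interior}, $F_i$ vanishes on an open subset of $\bbR\times C$, and by analyticity on all of $\bbR\times C$.

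Consequently, for large $n$, each $F_i(n,\cdot)$ is either non-zero at $g^n$ or zero on the whole component of $g^n$. The signs of all $F_i(n,\cdot)$ are thus constant on a neighbourhood of $g^n$. This neighbourhood meets the dense set $Z_n$. So $g^n\in Z_n$, that is, $M^nx\in K$.

Density of a semialgebraic subset of $G$ is a first-order condition. Hence Lemma~\ref{lem:elim} decides (ii) as in the proof of Theorem~\ref{thm:decide}(c).

For question (d), we claim that $M^n\in S$ for large $n$ if and only if the set $\{u\in G:e^{sR}uQ\in S\}$ is dense in $G$ for large $s$. Necessity follows as in Corollary~\ref{cor:powers}(b). Sufficiency follows from the argument above, applied on $\calL(X)$ with $K=S$ and $x=\id$, since that argument did not use $x\in K$. Lemma~\ref{lem:elim} decides this condition as well.
\end{proof}

\end{document}
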